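# A short proof that homological filling functions depend on the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Manin constructed groups whose filling function for $n$-cycles is polynomial over $\mathbb Q$ and over $\mathbb Z/p$ for $p$ prime to $q$, but at least $\exp(x^{1/n})$ over $\mathbb Z$ and $\mathbb Z/q$. We give a short, self-contained proof. Both bounds follow, in all dimensions at once, from one change of basis in a cubical chain complex. The polynomial exponent improves from $(n+1)(\ln(n+1)+2)$ to $n+3$.

## 1. Introduction

A group $H$ is of type $\mathcal F^{n+1}$ if it acts freely, cellularly and cocompactly on an $n$-connected complex $L$. The *mass* $|c|$ of a cellular chain is its $\ell^1$-norm if the coefficient ring $R$ is $\mathbb Z$ or $\mathbb Q$. It is the number of nonzero coefficients if $R$ is finite. Put
$$\operatorname{FV}^{n+1}_{H;R}(x)=\sup_{|z|\le x}\ \inf\{|\beta| : \beta\in C_{n+1}(L;R),\ \partial\beta=z\}.$$
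Here $z$ ranges over $n$-cycles with coefficients in $R$, or over integral $n$-cycles when $R=\mathbb Q$. Write $f\preceq g$ if $f(x)\le Cg(Cx+C)+Cx+C$ for some $C$. Up to the resulting equivalence, the function does not depend on $L$ (see [Y, Lemma 1]).

### The known result

Li and Manin [LM, Theorem A] proved the following. For each prime $q$, each $n\ge1$ and each $d\in\mathbb N\cup\{\infty\}$, some $(n+2)$-dimensional CAT(0) group has a normal subgroup $H$ of type $\mathcal F^{n+1}$ such that:

- $\operatorname{FV}^{n+1}_{H;R}\preceq x^{(n+1)(\ln(n+1)+2)}$ for $R=\mathbb Q$, and for $R=\mathbb Z/p$ with $\gcd(p,q)=1$;
- $\operatorname{FV}^{n+1}_{H;R}\succeq x^{d/n}$, or $\succeq\exp(x^{1/n})$ if $d=\infty$, for $R=\mathbb Z$ and $R=\mathbb Z/q$.

Their proof for $n=1$ follows Abrams, Brady, Dani and Young [ABDY]. It uses distorted free-by-cyclic groups from [BGL], the homotopy type of level sets from [BB], the Lipschitz pushing map of [ABDDY], and filling estimates for a graph of groups from [ABDY]. Higher dimensions need a further theorem on doubles, Wenger's isoperimetric inequality, and a separate induction for $\mathbb Q$.

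I know of no other proof. Recent criteria for polynomial filling functions in other settings appear in [SW] and [W], and are not used here.

### What is new

**Theorem.** *Let $q\ge2$ and $n\ge1$ be integers. There are a finite nonpositively curved cube complex $K$ of dimension $n+2$ and an epimorphism $\pi_1K\to\mathbb Z$ whose kernel $H$ is of type $\mathcal F^{n+1}$ and satisfies:*

*(a) $\operatorname{FV}^{n+1}_{H;R}(x)\preceq x^{n+3}$ for $R=\mathbb Q$, and for $R=\mathbb Z/m$ with $\gcd(m,q)=1$;*

*(b) $\operatorname{FV}^{n+1}_{H;R}(x)\succeq \exp(x^{1/n})$ for $R=\mathbb Z$, and for $R=\mathbb Z/m$ with $\gcd(m,q)>1$.*

Since $n+3\le 2(n+1)$ and $x^{d/n}\preceq\exp(x^{1/n})$, this contains the Li–Manin theorem for every $d$.

The proof uses none of the ingredients listed above. Beyond elementary algebraic topology, it needs only Gromov's link condition and basic facts about hyperplanes. There are two simplifications.

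1. We replace the basis of cubes by a basis of truncated orthants. In this basis the cubical boundary becomes, up to one explicit extra term, the boundary in a fixed finite simplicial complex. This gives both bounds, with no induction on $n$.
2. The exponential growth comes from an explicit group with eight generators, and is detected by an affine action on $\mathbb C$.

Several ideas are inherited. Gluing right-angled Artin groups to a product $B\times F_2$ comes from [BGL] and [ABDY]. Attaching cells by maps of degree $q$, and raising the dimension by suspension, come from [LM]. Lemma 3 is the Morse argument of [BB]. Passing to orthants amounts to inverting $1-y$ for each generator $y$, a device familiar from homology computations for right-angled Artin groups (see, for example, [FHL]). Here we use it while keeping track of mass.

Throughout, $C$ denotes a constant depending only on $n$, $q$ and $R$. Its value may change from line to line.

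## 2. The group

Let $S=\{s_j : j\in\mathbb Z/8\}$ and
$$B=\langle S\mid s_js_{j-1}=s_{j+1}s_{j+2}\quad(j\in\mathbb Z/8)\rangle .$$
Let $K_B$ be its presentation complex, which is a square complex. Regard $S$ also as a discrete simplicial complex, and form the joins
$$\Sigma=\{u_1,v_1\}*\cdots*\{u_n,v_n\},\qquad E=S*\Sigma .$$
Thus $\Sigma$ is an $(n-1)$-sphere and $E$ has dimension $n$.

**Lemma 1.** *There is a finite flag complex $Y$, containing $E$ as a full subcomplex, such that:*

1. *every common neighbour of two distinct vertices of $S$ lies in $\Sigma$;*
2. *as a space, $Y$ is obtained from $E$ by attaching $(n+1)$-cells;*
3. *for every $R$, inclusion induces $H_n(E;R)/qH_n(E;R)\cong H_n(Y;R)$.*

*Proof.* Joining with $\{u_2,v_2\}*\cdots*\{u_n,v_n\}$ is an iterated suspension, so it suffices to treat $n=1$. Then $E$ is a bipartite graph, and the seven loops $(s_0,u_1,s_j,v_1)$ with $j\ne0$ form a basis of $H_1(E;R)$. Attach a disc along the $q$-th power of each loop. This gives (2) and (3).

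Triangulate each disc with boundary vertices $p_i$, interior vertices $t_i$ $(i\in\mathbb Z/4q)$, a centre $o$, and triangles
$$p_ip_{i+1}t_i,\qquad t_{i-1}t_ip_i,\qquad t_{i-1}t_io .$$
The attaching map identifies $p_i$ with $p_{i'}$ exactly when $i\equiv i'\pmod 4$. The result is a simplicial complex in which $E$ is full.

The link of $t_i$ is the cycle $(p_i,p_{i+1},t_{i+1},o,t_{i-1})$, and the link of $o$ is the cycle $(t_1,\dots,t_{4q})$. Neither has a chord in $Y$, and the graph $E$ has no triangles. Hence $Y$ is flag. Only one of $p_i,p_{i+1}$ lies in $S$, which gives (1). ∎

For a flag complex $A$, let $K_A$ be its Salvetti complex. It has one vertex, one circle for each vertex of $A$, and the product torus for each simplex of $A$. We have $K_E=K_S\times K_\Sigma$, and $K_S$ is the 1-skeleton of $K_B$. We can therefore define
$$K=K_Y\cup_{K_E}(K_B\times K_\Sigma),\qquad G=\pi_1K,\qquad X=\widetilde K .$$
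The complex $K$ has dimension $n+2$. The group $G$ is generated by the vertices of $Y$, subject to the relations of $B$ and the commutation of adjacent vertices.

Let $h\colon G\to\mathbb Z$ send every generator to $1$, and put $H=\ker h$. Identify $G$ with the vertex set of $X$ and extend $h$ affinely over cubes. We call $h$ the *height*. Every cube has a unique lowest vertex and a unique highest vertex. The cubes whose lowest (highest) vertex is $g$ determine the *ascending* (*descending*) link of $g$.

**Lemma 2.** *$X$ is CAT(0), and its ascending and descending links are $n$-connected.*

*Proof.* Write $y^+$ and $y^-$ for the link vertices at the start and end of the edge $y$. The link $\Gamma$ of $K_B$ has edges
$$s_j^+s_{j+1}^+,\qquad s_j^-s_{j+3}^-,\qquad s_j^-s_{j-1}^+,\qquad s_j^-s_{j+1}^+\qquad(j\in\mathbb Z/8).$$
These are distinct, and each joins an even index to an odd one. So $\Gamma$ is a simple bipartite graph.

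The link $\widehat A$ of $K_A$ consists of the simplices of $A$ with arbitrary signs on their vertices, and is flag. The link of $K$ is the simplicial complex $\widehat Y\cup_{\widehat E}(\Gamma*\widehat\Sigma)$.

Consider a clique in this link. If it contains no edge of $\Gamma$, it spans a simplex of $\widehat Y$. If it contains an edge of $\Gamma$, it contains no third vertex of $\Gamma$, and its other vertices lie in $\widehat\Sigma$ by Lemma 1(1). It then spans a simplex of $\Gamma*\widehat\Sigma$. Thus the link is flag. A simply connected finite-dimensional cube complex with flag links is CAT(0) [BH, Chapter II.5], so $X$ is CAT(0).

The vertices $s_j^+$ span an 8-cycle $\Gamma^+$ in $\Gamma$. Since $3$ is prime to $8$, the vertices $s_j^-$ also span an 8-cycle $\Gamma^-$. The ascending and descending links are $Y\cup_E(\Gamma^\pm*\Sigma)$. By Lemma 1(2), each is an $(n+1)$-sphere with $(n+1)$-cells attached, and so is $n$-connected. ∎

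For an interval $I$, let $X_I$ be the union of the cubes contained in $h^{-1}(I)$. We write $X_{\ge a}$ and $X_{\le a}$ when $I$ is a half-line. The group $H$ acts freely and cocompactly on
$$L=X_{[0,n+1]}.$$

**Lemma 3.** *$L$ is $n$-connected. Hence $H$ is of type $\mathcal F^{n+1}$, and its filling functions can be computed in $L$.*

*Proof.* Let $a,b$ be integers with $b-a\ge n+1$. Then $X_{[a,b+1]}$ is obtained from $X_{[a,b]}$ by adding, for each vertex $g$ of height $b+1$, all cubes with highest vertex $g$. This cones off a copy of the descending link of $g$, so it does not change $\pi_i$ for $i\le n$. The same holds for $X_{[a-1,b]}$, using ascending links. Starting from $L$, these steps exhaust the contractible space $X$. ∎

## 3. Orthants

A *core* is either a vertex of $X$ or a lift of a square of $K_B$. For a core $e$, put $Y_e=Y$ if $e$ is a vertex, and $Y_e=\Sigma$ if $e$ is a square. For a vertex $y$ of $Y_e$, let $ey$ be the parallel copy of $e$ one step up in the direction $y$.

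Every cube of $X$ is uniquely of the form $e\times\sigma$. Here $e$ is a core, $\sigma$ is a possibly empty simplex of $Y_e$, and the cube extends upward from $e$ in the directions of $\sigma$. We call it a *$Y$-cube* if $e$ is a vertex and a *$B$-cube* if $e$ is a square. Its *base height* $h(e)$ is the height of its lowest vertex. Faces of $Y$-cubes are $Y$-cubes.

Let $\sigma=[y_0,\dots,y_j]$, and let $\sigma_i$ be the face omitting $y_i$. Orienting edges downward and using product orientations, we have
$$\partial(e\times\sigma)=(\partial e)\times\sigma+\sum_i(-1)^i(e-ey_i)\times\sigma_i .\tag{1}$$
The first term is zero if $e$ is a vertex. If $e$ is a square, each of its sides $\pm\, g\times[s]$ contributes $\pm\, g\times(s*\sigma)$ to that term.

Define the *orthant* $O(e,\sigma)$ to be the finite chain
$$O(e,\sigma)=\sum_{\substack{m_0,\dots,m_j\ge0\\ h(e)+m_0+\dots+m_j<0}} ey_0^{m_0}\cdots y_j^{m_j}\times\sigma .$$
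It is zero if $h(e)\ge0$. Extend $O(e,\cdot)$ linearly to the augmented simplicial chain complex of $Y_e$.

We write $\equiv$ for congruence modulo chains in $X_{\ge0}$, that is, modulo cubes of nonnegative base height. The next lemma holds for all our coefficient rings.

**Lemma 4.**

1. *The orthants with $h(e)<0$ form a basis of $C_*(X)/C_*(X_{\ge0})$, and*
$$e\times\sigma\equiv\sum_{\rho\subseteq\sigma}(-1)^{\#\rho}\,O\Big(e\prod_{y\in\rho}y,\ \sigma\Big).$$
2. *If $e$ is a vertex, then $\partial O(e,\sigma)\equiv O(e,\partial\sigma)$. If $e$ is a square, the same holds after adding a signed sum of eight orthants whose cores are corners of $e$.*
3. *If $O(e,\sigma)$ has dimension $d\ge1$ and $h(e)\ge-k$, where $k\ge1$, then $|\partial O(e,\sigma)|\le Ck^{d-1}$.*

*Proof.* (1) The formula is inclusion–exclusion, and it shows that the orthants span. They are independent because $O(e,\sigma)$ equals $e\times\sigma$ plus cubes of greater base height.

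(2) Sum equation (1) over the cubes of the orthant. The $i$-th term telescopes in $m_i$, leaving $(-1)^iO(e,\sigma_i)$ and cubes of base height $0$. If $e$ is a square, the contribution of a side $\pm\, g\times[s]$ is congruent to
$$\pm\big(O(g,s*\sigma)-O(gs,s*\sigma)\big).$$

(3) An orthant of dimension $d$ with $h(e)\ge-k$ has at most $k^d$ cubes, and at most $k^{d-1}$ of them have base height $-1$. By (2), the part of its boundary with negative base height is a signed sum of at most $d+8$ such orthants of dimension $d-1$. The rest of its boundary consists of faces of its cubes of base height $-1$. ∎

## 4. The upper bound

In this section the coefficients are $\mathbb Z$ or $\mathbb Z/m$. We fill a cycle in $X$, and then push $q$ times the filling into $L$. The first step is the standard quadratic bound.

**Lemma 5.** *Let $z$ be an $n$-cycle in $X$ whose support is a connected subcomplex with $N$ edges. Then $z=\partial b$, where $|b|\le N|z|$ and every vertex of $b$ is within edge distance $N$ of the support of $z$.*

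*Proof.* We use these standard facts about CAT(0) cube complexes [S, H].

- The edge distance between two vertices is the number of hyperplanes separating them.
- The carrier of a hyperplane $J$ is a product $J\times[0,1]$. Carriers and half-space subcomplexes are convex.
- A vertex outside a convex subcomplex is separated from it by a hyperplane.

Let $P$ be the smallest convex subcomplex containing the support. Every hyperplane of $P$ is dual to an edge of the support. So $P$ has at most $N$ hyperplanes, and has diameter at most $N$.

Choose a minimal half-space of $P$, with hyperplane $J$. By the third fact, it lies in the carrier of $J$. Hence $P=P'\cup_{J\times\{0\}}(J\times[0,1])$, where $P'$ is convex and has fewer hyperplanes.

Let $z_1\times\{1\}$ be the part of $z$ in $J\times\{1\}$. Collapsing $P$ onto $P'$ changes $z$ by $\pm\partial(z_1\times[0,1])$, where $|z_1|\le|z|$, and does not increase its mass. After at most $N$ collapses the complex is a point and the cycle is zero. ∎

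**Lemma 6.** *Let $b$ be an $(n+1)$-chain in $X_{\ge-k}$ with $\partial b\equiv0$, where $k\ge1$. Then there is a chain $W$ in $X_{\le n+1}$ with*
$$\partial W\equiv qb,\qquad |\partial W|\le Ck^{n+1}|b|.$$

*Proof.* In the finite complexes $Y$ and $\Sigma$, every boundary $\alpha$ has a filling of mass at most $C|\alpha|$. Over $\mathbb Z$, choose a linear section of $\partial$ on the free abelian group of boundaries. Over $\mathbb Z/m$ there are only finitely many chains. We always choose such fillings.

Call a sum $\sum_eO(e,\alpha_e)$ *small* if its cores satisfy $-k\le h(e)<0$ and $\sum_e|\alpha_e|\le C|b|$. By Lemma 4(1), $b$ is congruent to a small sum $\sum_eO(e,\alpha_e)$.

First consider the square cores $e$. Comparing their coefficients in $\partial b\equiv0$, using Lemma 4, gives $\partial\alpha_e=0$. So $\alpha_e$ is a reduced $(n-2)$-cycle in the $(n-1)$-sphere $\Sigma$, and we can write $\alpha_e=\partial\eta_e$. (For $n=1$, $\alpha_e$ is a multiple of the empty simplex.) Put
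$$W_1=\sum_{e\text{ square}}O(e,\eta_e).$$

By Lemma 4(2), $b-\partial W_1$ is congruent to a small sum $\sum_gO(g,\alpha'_g)$ whose cores are all vertices. Its boundary is congruent to $0$, so each $\alpha'_g$ is an $n$-cycle in $Y$. By Lemma 1(3), we can write $q\alpha'_g=\partial\eta_g$.

The small sum
$$W=qW_1+\sum_gO(g,\eta_g)$$
satisfies $\partial W\equiv qb$, and Lemma 4(3) gives the bound on $|\partial W|$. Its cubes have dimension $n+2$ and negative base height, so they lie in $X_{\le n+1}$. ∎

**Proof of Theorem (a).** Let $z$ be an $n$-cycle in $L$. We claim that $qz$ has a filling in $L$ of mass at most $C|z|^{n+3}$. Since $x^{n+3}$ is superadditive, we may assume that the support of $z$ is connected. It has $N\le C|z|$ edges. Lemma 5 gives a filling $b$ in $X_{[-N,\,n+1+N]}$ with $|b|\le N|z|$.

Lemma 6 gives a chain $W$ in $X_{\le n+1}$ such that $qb-\partial W$ lies in $X_{\ge0}$.

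Section 3 and Lemma 6 use nothing about $B$ except that each relation equates two positive words of length two. They therefore also apply with all generators inverted and with $h$ replaced by $n+1-h$. This gives a chain $W'$ in $X_{\ge0}$, with the same bound on $|\partial W'|$, such that $qb-\partial W'$ lies in $X_{\le n+1}$.

The chain $qb-\partial W-\partial W'$ thus lies in $X_{\ge0}\cap X_{\le n+1}=L$. Its boundary is $qz$, and its mass is at most $CN^{n+1}|b|\le C|z|^{n+3}$. This proves the claim.

Dividing by $q$, in $\mathbb Q$ or in $\mathbb Z/m$ with $\gcd(m,q)=1$, does not increase mass. This proves (a). ∎

## 5. The lower bound

Let $X_B$ be the universal cover of $K_B$, with vertex set $B$ and height given by $h(s_j)=1$. Fix $k\ge1$ and put $a=s_0^{-k}$.

**Lemma 7.** *Every edge path in $X_B$ from $as_0^k$ to $as_4^k$ that stays at height $\ge0$ has at least $2^k$ edges.*

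*Proof.* Let $\zeta=\exp(2\pi i/8)$ and $\lambda=-(\zeta^{-1}+1+\zeta)=-(1+\sqrt2)$. Let $s_j$ act on $\mathbb C$ by
$$t\mapsto\zeta^j+t/\lambda .$$
Each relation of $B$ reduces to $\lambda+\zeta^{-1}=\lambda\zeta+\zeta^2$, which holds by the choice of $\lambda$. So this defines an action of $B$. The function $\phi(g)=g\cdot0$ satisfies
$$\phi(gs_j)-\phi(g)=\lambda^{-h(g)}\zeta^j .$$
Hence $\phi$ changes by at most $1$ in modulus along each edge of the path. On the other hand, $\zeta^4=-1$, so
$$|\phi(as_0^k)-\phi(as_4^k)|=2|\lambda+\dots+\lambda^k|=\sqrt2\,|\lambda^k-1|\ge2|\lambda|^{k-1}\ge2^k.\qquad∎$$

Define integral chains in $X$ by
$$c=O\big(a,\ (s_0-s_4)*(u_1-v_1)*\cdots*(u_n-v_n)\big),\qquad z=\partial c .$$
The join is an $n$-cycle in $E$, so $z$ lies in $X_{\ge0}$ by Lemma 4(2). The cubes of $c$ lie in $X_{\le n}$. Thus $z$ is an $n$-cycle in $L$, and $|z|\le Ck^n$ by Lemma 4(3).

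**Lemma 8.** *Let $\ell\ge2$ divide $q$. Every filling $\beta$ of $z$ in $L$ with coefficients in $\mathbb Z/\ell$ has $|\beta|\ge2^{k-2}$.*

*Proof.* Work over $\mathbb Z/\ell$. Since $X$ is contractible, we can write
$$c-\beta=\partial W_Y+\partial W_B,\tag{2}$$
where $W_Y$ consists of $Y$-cubes and $W_B$ consists of $B$-cubes.

*Step 1: $c\equiv\partial W_B$.* By Lemma 4(1), $W_Y\equiv\sum_gO(g,\eta_g)$, where $g$ ranges over vertices of negative height. Since $\beta\equiv0$,
$$\sum_gO(g,\partial\eta_g)\equiv c-\partial W_B .$$
Every $Y$-cube $g\times\sigma$ on the right has $\sigma$ in $E$. By Lemma 4(1), each $\partial\eta_g$ is therefore an $n$-cycle in $E$, and it bounds in $Y$.

Since $q=0$ in $\mathbb Z/\ell$, Lemma 1(3) says that $H_n(E)\to H_n(Y)$ is injective. As $E$ has dimension $n$, it follows that $\partial\eta_g=0$ for every $g$. Hence $c\equiv\partial W_B$.

*Step 2: counting $B$-cubes in $\beta$.* Since $E$ is full in $Y$, collapsing the circle factors indexed by vertices outside $E$ retracts $K$ onto $K_B\times K_\Sigma$. So the preimage of $K_B\times K_\Sigma$ in $X$ is a disjoint union of copies of $X_B\times T$, where $T=\widetilde{K_\Sigma}$ is a product of $n$ trees.

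Consider the copy through the identity vertex, and identify $X_B$ with $X_B\times\{1\}$. This copy contains $c$. Write the part of $W_B$ in it as
$$W=\sum_e e\times w_e,$$
where $e$ ranges over the squares of $X_B$ and $w_e\in C_n(T)$. By Step 1,
$$c\equiv\partial W=\sum_e\partial e\times w_e+\sum_e e\times\partial w_e .\tag{3}$$

The last sum consists of $B$-cubes, while $c$ and $\partial W_Y$ contain none. By equation (2), every cube of that sum occurs in $\beta$. Since $T$ is contractible and $n$-dimensional, $w_e\neq0$ implies $\partial w_e\ne0$. Thus
$$|\beta|\ge\#\{e: w_e\ne0\}.\tag{4}$$

*Step 3: slicing.* Let $\tau$ be the $n$-cube $1\times[u_1,\dots,u_n]$ of $T$. Let $D$ be the 2-chain in $X_B$ whose coefficient on $e$ is the coefficient of $\tau$ in $w_e$. By (4), $|\beta|\ge|D|$.

Compare the terms of the form $(\text{edge of }X_B)\times\tau$ in (3). This gives $O(a,s_0-s_4)\equiv\partial D$. So the 1-chain
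$$\gamma=O(a,s_0-s_4)-\partial D$$
lies at height $\ge0$ in $X_B$, and $\partial\gamma=as_4^k-as_0^k$.

The coefficients of $\partial\gamma$ sum to zero on each component of the support of $\gamma$, so these two vertices lie in the same component. Lemma 7 gives $|\gamma|\ge2^k$. All edges of $O(a,s_0-s_4)$ have negative base height, so every edge of $\gamma$ is a side of a square of $D$. Therefore
$$4|\beta|\ge4|D|\ge|\gamma|\ge2^k.\qquad∎$$

**Proof of Theorem (b).** Take $\ell=q$ if $R=\mathbb Z$, and $\ell=\gcd(m,q)$ if $R=\mathbb Z/m$. Reducing coefficients does not increase mass, so Lemma 8 gives
$$\operatorname{FV}^{n+1}_{H;R}(Ck^n)\ge2^{k-2}\qquad\text{for all }k\ge1 .$$
For $x\ge1$, put $k=\lceil2x^{1/n}\rceil\le3x^{1/n}$. Then
$$\exp(x^{1/n})\le2^k\le4\operatorname{FV}^{n+1}_{H;R}(3^nCx).\qquad∎$$

## References

[ABDDY] A. Abrams, N. Brady, P. Dani, M. Duchin, R. Young, *Pushing fillings in right-angled Artin groups*, J. London Math. Soc. (2) 87 (2013), 663–688.

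[ABDY] A. Abrams, N. Brady, P. Dani, R. Young, *Homological and homotopical Dehn functions are different*, Proc. Natl. Acad. Sci. USA 110 (2013), 19206–19212.

[BB] M. Bestvina, N. Brady, *Morse theory and finiteness properties of groups*, Invent. Math. 129 (1997), 445–470.

[BGL] N. Brady, D. Guralnik, S. R. Lee, *Dehn functions and finiteness properties of subgroups of perturbed right-angled Artin groups*, arXiv:1102.5551.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[FHL] S. Fisher, S. Hughes, I. Leary, *Homological growth of Artin kernels in positive characteristic*, Math. Ann. 389 (2024).

[H] F. Haglund, *Finite index subgroups of graph products*, Geom. Dedicata 135 (2008), 167–209.

[LM] X. Li, F. Manin, *Homological filling functions with coefficients*, Groups Geom. Dyn. 16 (2022), 889–907; arXiv:2009.13489.

[S] M. Sageev, *Ends of group pairs and non-positively curved cube complexes*, Proc. London Math. Soc. (3) 71 (1995), 585–617.

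[SW] R. Sauer, J. Weis, *Polynomial homological Dehn functions from non-proper actions*, arXiv:2606.25897.

[W] J. Weis, *Polynomial filling functions of sublevel sets in CAT(0) cube complexes*, arXiv:2610.06276.

[Y] R. Young, *Homological and homotopical higher-order filling functions*, Groups Geom. Dyn. 5 (2011), 683–690.
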